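\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\Rd}{\mathbf{R}^{d}}

\begin{document}

\title{On the solvability of parabolic integro-differential equations in
Sobolev classes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Mikulevicius and Pragarauskas on
unique solvability in Sobolev spaces of the Cauchy problem with kernel
$m(t,x,y)/|y|^{d+\alpha}$, $\alpha\in(0,2)$, where $m$ is only measurable in
$(t,y)$. The solution is constructed by freezing $m$ separately on each dyadic
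block of the input function. No $L_p$-theory for $x$-independent kernels and no
localization in $x$ are needed. The argument covers every $p\in(1,\infty)$ and
every square-Dini modulus of continuity in $x$.

MSC classes: 45K05, 35B65, 42B25
\end{abstract}

\section{Introduction}

The subject of this note is the Cauchy problem
\begin{eqnarray}
\partial_t u(t,x) &=& (A-\lambda)u(t,x)+f(t,x),\quad (t,x)\in E=[0,T]\times\Rd,
\label{eq}\\
u(0,x) &=& 0, \notag
\end{eqnarray}
with $\lambda\geq0$, $f\in L_p(E)$ and an operator of order $\alpha\in(0,2)$
given by $A_tv(x)=A_{t,z}v(x)|_{z=x}$,
\begin{equation}
A_{t,z}v(x)=\int\nabla_y^\alpha v(x)\,m(t,z,y)\frac{dy}{|y|^{d+\alpha}}.
\label{A}
\end{equation}
Here $\nabla_y^\alpha v(x)=v(x+y)-v(x)-\chi_\alpha(y)(\nabla v(x),y)$ and
$\chi_\alpha(y)=1_{\alpha>1}+1_{\alpha=1}1_{|y|\leq1}$. Since $m$ has no
regularity in $y$, the symbol
\[
\psi(t,z,\xi)=\int\big[e^{i(\xi,y)}-1-i\chi_\alpha(y)(\xi,y)\big]
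m(t,z,y)\frac{dy}{|y|^{d+\alpha}}
\]
is too rough for the classical multiplier theorems.

In \cite{MP}, Mikulevicius and Pragarauskas solved (\ref{eq}) in
$H_p^\alpha(E)$ for $m$ bounded, nondegenerate and $\beta$-H\"older in $x$, with
$p\geq2$, $p>d/\beta$. Their proof has three parts: the continuity of
$A:H_p^\alpha\to L_p$, obtained from singular integrals and Sobolev embedding;
the $L_p$-estimate for $m=m(t,y)$, quoted from \cite{MPZ}; and localization by
cut-off functions. Other treatments of $x$-independent kernels, based on sharp
functions or level sets, are found in \cite{DK,Zh,DL,DR}. In \cite{DJK1}, the
restriction on $p$ was removed by means of weights and extrapolation. In
\cite{Ryu}, the elliptic problem was solved for $m$ Dini continuous in $x$.

The closest work is \cite{DJK2}. There Dong, Jung and Kim give a short
Littlewood--Paley proof of the continuity of $A$ under a square-Dini condition,
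and show that this condition is sharp. For solvability they keep the other two
parts of the scheme: the estimate for $m=m(t,y)$ is quoted from \cite{DL}, and is
combined with commutator estimates for cut-off functions.

We dispense with both of these parts. Let $\Delta_jf$ be the dyadic blocks of
$f$, and let $G_j^{s,t,z}$ be the fundamental solution for the coefficient
$m(\cdot,z,\cdot)$, restricted to frequencies of size $2^j$. Put
\begin{equation}
Qf(t,x)=\sum_{j\geq0}\int_0^t\!\!\int e^{-\lambda(t-s)}G_j^{s,t,z}(x-z)\,
\Delta_jf(s,z)\,dz\,ds. \label{Q}
\end{equation}
The coefficient is frozen at the variable of integration $z$. For this reason
the $j$-th term still has frequencies of size $2^j$, however rough $m$ is. A
barrier argument bounds that term pointwise by a maximal function of
$\Delta_jf$. The same bound shows that $(\partial_t-A+\lambda)Q$ is close to the
identity for large $\lambda$, and a Neumann series gives the solution. The only
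substantial results used without proof are the Littlewood--Paley and
Fefferman--Stein inequalities and the L\'evy--Khintchine theorem.

Several ingredients are borrowed. Freezing at the source point is Levi's
classical device; see \cite{CZ} for nonlocal operators. Integral bounds for
dyadic blocks of heat kernels were used for Schauder estimates in
\cite{HWZ,HWW}, and dyadic blocks were combined with a probabilistic
representation in \cite{CK}. The positivity of the transition operators is
exploited in \cite{MPZ,Zh}. Proposition \ref{cont} is a variant of the continuity
proof in \cite{DJK2}, which also dominates each block by a maximal function, and
from which we take the summation of errors by the Cauchy--Schwarz inequality. Our
contribution is the parametrix (\ref{Q}) with the pointwise bound of Lemma
\ref{ker}, and the resulting proof. We do not treat the weighted and mixed norms
of \cite{DJK2}, and our constants depend on $T$.

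Section 2 contains the statement and its comparison with \cite{MP}. The
continuity of $A$ and the kernel bound are established in Section 3, and the
proof is completed in Section 4.

\section{Notation and main results}

We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and
$\hat v(\xi)=\mathcal Fv(\xi)=\int e^{-i(x,\xi)}v(x)dx$. The \emph{spectrum} of
$v$ is the support of $\hat v$. The norm of $L_p$, on $\Rd$ or on $E$, is
$|\cdot|_p$. The space $H_p^\gamma(\Rd)$ has the norm
$|v|_{\gamma,p}=|\mathcal F^{-1}(\langle\xi\rangle^\gamma\hat v)|_p$, and the
same symbol is used for the norm of
$H_p^\gamma(E)=L_p([0,T];H_p^\gamma(\Rd))$. Let $\mathcal H_p^\alpha(E)$ be the
Banach space of those $u\in H_p^\alpha(E)$ for which $u(t)=\int_0^tF(s)ds$ with
some $F=\partial_tu\in L_p(E)$, normed by
\[
\|u\|_{\alpha,p}=|u|_{\alpha,p}+|\partial_tu|_p .
\]

Fix $K,\kappa>0$ and a measurable function $m$ on $E\times(\Rd\setminus\{0\})$.

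\medskip
\noindent\textbf{Assumption A.} (i) We have $0\leq m\leq K$ and, for
$(t,x)\in E$, $\xi\in\Rd$,
\[
-\mathrm{Re}\,\psi(t,x,\xi)=\int(1-\cos(\xi,y))\,m(t,x,y)
\frac{dy}{|y|^{d+\alpha}}\geq\kappa|\xi|^\alpha .
\]

(ii) For a nondecreasing function $w$ and all $t,x,z,y$,
\[
|m(t,x,y)-m(t,z,y)|\leq w(|x-z|),\qquad \int_0^1w(r)^2\frac{dr}{r}<\infty .
\]

(iii) In the case $\alpha=1$, each function $n=m(t,x,\cdot)$ satisfies
\begin{equation}
\int_{\delta<|y|\leq1}y\,n(y)\frac{dy}{|y|^{d+1}}=0,\quad 0<\delta<1.
\label{canc}
\end{equation}

Replacing $w$ by $w\wedge K$, we may suppose that $w\leq K$. The letters $C,c$
stand for positive constants depending at most on $d,\alpha,p,K,\kappa,w,T$. In
particular, they never depend on $j$ or $\lambda$.

By Proposition \ref{cont} below, $A_t$ extends from the Schwartz class to a
bounded operator $H_p^\alpha(\Rd)\to L_p(\Rd)$, uniformly in $t$. This gives
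the meaning of $Au(t)=A_tu(t)$ in the following definition.

\begin{definition}
A strong solution of \emph{(\ref{eq})} is a function $u\in H_p^\alpha(E)$ such
that
\[
u(t)=\int_0^t\big((A-\lambda)u(s)+f(s)\big)ds\quad\text{in }L_p(\Rd),\quad
0\leq t\leq T.
\]
Equivalently, $u\in\mathcal H_p^\alpha(E)$ and $(\partial_t-A+\lambda)u=f$.
\end{definition}

\begin{theorem}\label{main}
Suppose that Assumption \textbf{A} holds and $1<p<\infty$. For every
$\lambda\geq0$ and $f\in L_p(E)$, problem \emph{(\ref{eq})} has exactly one
strong solution, and
\begin{equation}
|\partial_tu|_p+|u|_{\alpha,p}+\lambda|u|_p\leq N|f|_p,\qquad
N=N(d,\alpha,p,K,\kappa,w,T). \label{est}
\end{equation}
\end{theorem}

\begin{remark}\rm
Theorem \ref{main} contains the main theorem (Theorem 3) of \cite{MP}. It is
assumed there that $K\geq m\geq m_0(t,y)\geq0$, where $m_0$ is smooth and
homogeneous of degree zero in $y$, and
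\[
\int_{S^{d-1}}|(\vartheta,\xi)|^\alpha m_0(t,\vartheta)\,d\vartheta\geq\eta>0,
\quad |\xi|=1 .
\]
In polar coordinates this gives \textbf{A}(i) with
$\kappa=\eta\int_0^\infty(1-\cos r)r^{-1-\alpha}dr$. The condition
$w(\delta)=o(\delta^\beta)$ of \cite{MP} gives \textbf{A}(ii). Both estimates of
that theorem follow from (\ref{est}), with $\lambda_1=1$. The dependence of $N$ on
$p$ is not displayed in its statement, but is present in its proof (see
\cite[Lemma 17]{MP}).

For $\alpha=1$, the proof in \cite[Lemma 10]{MP} requires the integral in
(\ref{canc}) to vanish over every annulus centered at the origin. This is also
the hypothesis of \cite{DJK1,DJK2}, and it implies \textbf{A}(iii).
\end{remark}

\begin{remark}\rm
As printed, Assumption A(iii) of \cite{MP} mentions only the annuli
$\delta<|y|\leq1/\delta$. It has to be understood in the sense just described,
because otherwise the theorem is false. To see this, let $d=\alpha=1$, $p=2$,
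$\lambda=0$, and
\[
m(y)=2+\mathrm{sgn}\,y\ \text{ for }|y|\leq1,\qquad
m(y)=2-\mathrm{sgn}\,y\ \text{ for }|y|>1 .
\]
All the printed hypotheses hold, with $m_0=1$, $w(\delta)=\delta$ and
$\beta=3/4$. The symbol is $\psi(\xi)=-2\pi|\xi|+ib(\xi)$, where, as
$|\xi|\to\infty$,
\[
b(\xi)=2\int_0^1\frac{\sin\xi y-\xi y}{y^2}dy-2\int_1^\infty\frac{\sin\xi y}{y^2}dy
=-2\xi\log|\xi|+O(|\xi|).
\]
For $\hat f(t,\xi)=e^{itb(\xi)}1_{l\leq|\xi|\leq2l}$, a strong solution is given
by $\hat u=\hat f\,(1-e^{-2\pi|\xi|t})/(2\pi|\xi|)$. It satisfies
$|\partial_tu|_2\geq c(\log l)|f|_2$ for large $l$, so no estimate like
(\ref{est}) holds.
\end{remark}

\section{Auxiliary results}

From now on, Assumption \textbf{A} is in force and $1<p<\infty$.

\subsection{Dyadic decomposition}

Take a radial $\zeta\in C_0^\infty(\Rd)$ with $0\leq\zeta\leq1$, equal to $1$ for
$|\xi|\leq1$ and to $0$ for $|\xi|\geq2$. Let $\Delta_0$ and $\Delta_j$, $j\geq1$,
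be the Fourier multipliers with symbols $\zeta(\xi)$ and
$\zeta(2^{-j}\xi)-\zeta(2^{1-j}\xi)$. For $j\geq0$ define
\[
\hat\Phi_j(\xi)=\zeta(2^{-j-1}\xi)-1_{j\geq2}\,\zeta(2^{2-j}\xi),\qquad
\Gamma_j=\{\xi:\ 1_{j\geq2}\,2^{j-2}\leq|\xi|\leq2^{j+2}\}.
\]
Then $\Phi_j$ has spectrum in $\Gamma_j$, and $\Phi_j*\Delta_jv=\Delta_jv$.

We call $v\in L_p(\Rd)$ \emph{band-limited} if its spectrum is compact, and
$f\in L_p(E)$ band-limited if the spectra of all $f(t)$ lie in one compact set.
A band-limited $v$ has bounded derivatives of all orders, and
$v=\sum_j\Delta_jv$ is a finite sum. Band-limited functions are dense in $L_p$
and in $H_p^\alpha$. We work with them, so that all sums of blocks are finite.

Let $M$ be the Hardy--Littlewood maximal operator in $x$, and let $M'$ be the one
in $t$, functions on $E$ being extended by zero. If $h\geq0$ is radial,
nonincreasing and integrable, then $h*|g|\leq|h|_1Mg$ (see
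\cite[Ch.~III, \S2]{St}). In particular,
\begin{equation}
a\int_0^te^{-a(t-s)}|g(s)|ds\leq2M'g(t),\quad a>0. \label{time}
\end{equation}
For a sequence of functions, put $[g_j]_p=|(\sum_j|g_j|^2)^{1/2}|_p$.

\begin{lemma}\label{LP}
Let $\gamma\in\mathbf R$. With constants depending on $d,p,\gamma$ only:

\emph{(i)} $[2^{j\gamma}\Delta_jv]_p\leq C|v|_{\gamma,p}$;

\emph{(ii)} $|\sum_jg_j|_{\gamma,p}\leq C[2^{j\gamma}g_j]_p$ for any finite family
of $g_j\in L_p(\Rd)$ with spectra in $\Gamma_j$;

\emph{(iii)} $[Mg_j]_p\leq C[g_j]_p$ for any sequence $g_j\in L_p(\Rd)$.
\end{lemma}

Part (i) is the Littlewood--Paley inequality \cite[2.5.6]{Tr}, and (iii) is the
Fefferman--Stein inequality \cite{FS}. Part (ii) is dual to (i): for a Schwartz
function $v$, write $\int g_jv=\sum_{|k-j|\leq3}\int g_j\Delta_kv$, sum in $j$, and
apply the Cauchy--Schwarz and H\"older inequalities and (i) for
$H^{-\gamma}_{p/(p-1)}$. Using (iii) first in $t$ and then in $x$, followed by
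(i), we get
\begin{equation}
[M'M\Delta_jf]_p\leq C|f|_p,\quad f\in L_p(E). \label{MM}
\end{equation}

\subsection{Continuity of the operator}

For $r\geq1$ and $\varepsilon>0$, set
\[
\rho_{r,\varepsilon}(x)=r^d\langle rx\rangle^{-d-\varepsilon},\qquad
h_j=\rho_{2^j,\alpha/4}.
\]
Thus $h_j*|g|\leq CMg$. Since $\Phi_j$ is built from dilates of a fixed Schwartz
function,
\begin{equation}
|\nabla^k\Phi_j|\leq C2^{jk}\rho_{2^j,\alpha},\quad k=0,1,2. \label{Phi}
\end{equation}

\begin{lemma}\label{bar}
Let $r\geq1$, $0<\varepsilon\leq\alpha$ and $\rho=\rho_{r,\varepsilon}$. Let $n$ be
bounded and measurable, and satisfy \emph{(\ref{canc})} if $\alpha=1$. If
$v\in C^2(\Rd)$ and $|\nabla^kv|\leq r^k\rho$ for $k=0,1,2$, then
\[
\Big|\int\nabla_y^\alpha v(x)\,n(y)\frac{dy}{|y|^{d+\alpha}}\Big|
\leq C(d,\alpha,\varepsilon)\,r^\alpha\rho(x)\sup|n| .
\]
\end{lemma}

\begin{proof}
If $\alpha=1$, condition (\ref{canc}) allows us to replace $1_{|y|\leq1}$ by
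$1_{|y|\leq1/r}$ in $\nabla_y^\alpha$. After a dilation it therefore suffices to
show, for $r=1$, that
\begin{equation}
\int|\nabla_y^\alpha v(x)|\frac{dy}{|y|^{d+\alpha}}\leq C\rho(x). \label{abs}
\end{equation}
For $|y|\leq1$ we have $\rho(x+y)\leq C\rho(x)$. By Taylor's formula,
$|\nabla_y^\alpha v(x)|$ is then at most $C\rho(x)|y|$ if $\alpha<1$, and at most
$C\rho(x)|y|^2$ if $\alpha\geq1$. For $|y|>1$,
\[
|\nabla_y^\alpha v(x)|\leq\rho(x+y)+(1+1_{\alpha>1}|y|)\rho(x),\qquad
|y|^{-d-\alpha}\leq C\rho(y).
\]
One of $|y|$, $|x+y|$ is at least $|x|/2$, whence
$\rho(x+y)\rho(y)\leq C\rho(x)(\rho(x+y)+\rho(y))$. Integration in $y$ gives
(\ref{abs}).
\end{proof}

\medskip
The absolute bound (\ref{abs}) also justifies taking $A_{t,x}$ under the
integral sign in the convolution-type integrals below.

The modulus of continuity enters only through the numbers
\[
\omega_j=\sup_xw(|x|)\langle2^jx\rangle^{-\alpha/4}.
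\]
Splitting according to the dyadic size of $2^j|x|$, we find
$\omega_j^2\leq C\sum_{k\geq0}2^{-k\alpha/2}w(2^{k-j})^2$. Since $w$ is
nondecreasing and $w\leq K$,
\begin{equation}
\sum_{j\geq0}\omega_j^2\leq C\sum_{k\geq0}2^{-k\alpha/2}
\Big((k+1)K^2+\int_0^1w(r)^2\frac{dr}{r}\Big)<\infty . \label{om}
\end{equation}

\begin{corollary}\label{fr}
If $v\in C^2(\Rd)$ and $|\nabla^kv|\leq2^{jk}\rho_{2^j,\alpha/2}$ for $k=0,1,2$,
then for all $t,x,z$,
\begin{eqnarray*}
|A_{t,z}v(x-z)| &\leq& C2^{j\alpha}h_j(x-z),\\
|(A_{t,x}-A_{t,z})v(x-z)| &\leq& C\omega_j2^{j\alpha}h_j(x-z).
\end{eqnarray*}
\end{corollary}

\begin{proof}
Apply Lemma \ref{bar} with $n=m(t,z,\cdot)$ and with
$n=m(t,x,\cdot)-m(t,z,\cdot)$, and use
$w(|x|)\rho_{2^j,\alpha/2}(x)\leq\omega_jh_j(x)$.
\end{proof}

\begin{remark}\label{spec}\rm
Let $k_z(x)$ be jointly measurable, $|k_z|\leq Ch_j$, and let each $k_z$ have
spectrum in $\Gamma_j$. For $g\in L_p(\Rd)$, the function
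$x\mapsto\int k_z(x-z)g(z)dz$ is bounded by $Ch_j*|g|\in L_p$, and \emph{its
spectrum lies in} $\Gamma_j$. Indeed, by Fubini's theorem it annihilates every
Schwartz function whose spectrum is disjoint from $\Gamma_j$. No regularity in
$z$ is involved.
\end{remark}

\begin{proposition}\label{cont}
For all $t$ and all band-limited $v$, we have $|A_tv|_p\leq C|v|_{\alpha,p}$.
\end{proposition}

\begin{proof}
From $\Delta_jv=\Phi_j*\Delta_jv$ we get $A_t\Delta_jv=a_j+b_j$, where
\begin{eqnarray*}
a_j(x) &=& \int A_{t,z}\Phi_j(x-z)\,\Delta_jv(z)\,dz,\\
b_j(x) &=& \int(A_{t,x}-A_{t,z})\Phi_j(x-z)\,\Delta_jv(z)\,dz .
\end{eqnarray*}
Put $g_j=M(2^{j\alpha}\Delta_jv)$. By (\ref{Phi}) and Corollary \ref{fr},
$|a_j|\leq Cg_j$ and $|b_j|\leq C\omega_jg_j$. Since
$A_{t,z}\Phi_j=\mathcal F^{-1}(\psi(t,z,\cdot)\hat\Phi_j)$, Remark \ref{spec} shows
that $a_j$ has spectrum in $\Gamma_j$. We sum the $a_j$ by Lemma \ref{LP}(ii), and
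the $b_j$ by the Cauchy--Schwarz inequality and (\ref{om}). Lemma \ref{LP}(iii)
and (i) then give
\[
|A_tv|_p\leq C[g_j]_p+C\Big(\sum_j\omega_j^2\Big)^{1/2}[g_j]_p
\leq C|v|_{\alpha,p}.
\]
\end{proof}

\medskip
Hence $A_t$ extends by continuity to $H_p^\alpha(\Rd)$, and
$A:H_p^\alpha(E)\to L_p(E)$ is bounded. On a Schwartz function $v$ the extension
agrees with (\ref{A}), because $\sum_j\Delta_jv$ converges to $v$ in the Schwartz
topology.

\subsection{Kernels for $m$ frozen in the spatial variable}

For $0\leq s\leq t\leq T$ and $z\in\Rd$, define
\[
G_j^{s,t,z}=\mathcal F^{-1}\Big(\hat\Phi_j\exp\int_s^t\psi(\theta,z,\cdot)\,d\theta\Big).
\]
This function is jointly measurable in all its arguments and has spectrum in
$\Gamma_j$. Because $|\psi|\leq C\langle\xi\rangle^2$ and $\hat\Phi_j$ has compact
support, Fourier inversion gives
\begin{equation}
e^{-\lambda(t-s)}G_j^{s,t,z}=\Phi_j+\int_s^te^{-\lambda(\theta-s)}
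(A_{\theta,z}-\lambda)G_j^{s,\theta,z}\,d\theta . \label{Geq}
\end{equation}

\begin{lemma}\label{ker}
For $k=0,1,2$,
\[
|\nabla^kG_j^{s,t,z}|\leq C2^{jk}e^{-c2^{j\alpha}(t-s)}\rho_{2^j,\alpha/2}.
\]
\end{lemma}

\begin{proof}
Write $G=G_j^{s,t,z}$ and $\tau=2^{j\alpha}(t-s)$. We prove one bound that decays
in $\tau$ and one that decays in $x$, and take their geometric mean.

\emph{Decay in $\tau$.} For $j\geq2$, Assumption \textbf{A}(i) gives
$\mathrm{Re}\,\psi\leq-c2^{j\alpha}$ on $\Gamma_j$. For $j\leq1$ we have
$\mathrm{Re}\,\psi\leq0$ and $\tau\leq4T$. In both cases, by Fourier inversion,
\begin{equation}
|\nabla^kG(x)|\leq C2^{j(d+k)}e^{-c\tau}. \label{G1}
\end{equation}

\emph{Decay in $x$.} By the L\'evy--Khintchine theorem \cite[Theorem 8.1]{Sa},
applied to the L\'evy measure
$(\int_s^tm(\theta,z,y)d\theta)|y|^{-d-\alpha}dy$, the function
$\exp\int_s^t\psi(\theta,z,\xi)d\theta$ equals $\int e^{i(\xi,y)}\mu_{s,t}(dy)$ for a
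probability measure $\mu_{s,t}$. The operator
$P_{s,t}v(x)=\int v(x+y)\mu_{s,t}(dy)$ preserves positivity, and
$\nabla^kG=P_{s,t}\nabla^k\Phi_j$. Take the barrier
\[
B(x)=\langle rx\rangle^{-d-\alpha},\qquad
r=2^j\wedge\Big(\frac{T}{t-s}\Big)^{1/\alpha}\geq1 .
\]
Since $|\nabla^kB|\leq Cr^kB$, Lemma \ref{bar} gives
$A_{\theta,z}B\leq Cr^\alpha B$. All derivatives of $B$ are integrable, so $\hat B$
decreases rapidly. Fourier inversion then yields, for $s\leq t'\leq t$,
\[
P_{s,t'}B=B+\int_s^{t'}P_{s,\theta}A_{\theta,z}B\,d\theta
\leq B+Cr^\alpha\int_s^{t'}P_{s,\theta}B\,d\theta .
\]
By Gronwall's inequality at each fixed $x$,
\[
P_{s,t}B\leq e^{Cr^\alpha(t-s)}B\leq e^{CT}B .
\]
As $r\leq2^j$, (\ref{Phi}) implies $|\nabla^k\Phi_j|\leq C2^{j(d+k)}B$. Hence
$|\nabla^kG|\leq C2^{j(d+k)}B$. Moreover,
$B(x)\leq(2^j/r)^{d+\alpha}\langle2^jx\rangle^{-d-\alpha}$ and
$(2^j/r)^\alpha=1\vee(\tau/T)$. Therefore
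\begin{equation}
|\nabla^kG(x)|\leq C2^{j(d+k)}(1+\tau)^{1+d/\alpha}\langle2^jx\rangle^{-d-\alpha}.
\label{G2}
\end{equation}

Raise (\ref{G2}) to the power $q=(d+\alpha/2)/(d+\alpha)<1$, raise (\ref{G1}) to
the power $1-q$, and multiply. The power of $1+\tau$ is absorbed by the
exponential after decreasing $c$, and the lemma is proved.
\end{proof}

\section{Proof of the main theorem}

We first show that (\ref{Q}) is an approximate right inverse. Put
\[
\delta_j(\lambda)=\frac{2^{j\alpha}\omega_j}{\lambda+2^{j\alpha}},\qquad
\delta(\lambda)=\Big(\sum_{j\geq0}\delta_j(\lambda)^2\Big)^{1/2}.
\]
By (\ref{om}) and dominated convergence, $\delta(\lambda)\leq C$ and
$\delta(\lambda)\to0$ as $\lambda\to\infty$.

\begin{lemma}\label{par}
For each $\lambda\geq0$ there are linear operators
$Q:L_p(E)\to\mathcal H_p^\alpha(E)$ and $R:L_p(E)\to L_p(E)$ such that
$(\partial_t-A+\lambda)Qf=f-Rf$ and
\[
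\|Qf\|_{\alpha,p}+\lambda|Qf|_p\leq C|f|_p,\qquad
|Rf|_p\leq C\delta(\lambda)|f|_p .
\]
\end{lemma}

\begin{proof}
By density and Proposition \ref{cont}, it is enough to define $Q$ and $R$ on
band-limited $f$. Let $Qf=\sum_jU_j$ and $Rf=\sum_jR_j$, where
\begin{eqnarray*}
U_j(t,x) &=& \int_0^t\!\!\int e^{-\lambda(t-s)}G_j^{s,t,z}(x-z)\,
\Delta_jf(s,z)\,dz\,ds,\\
R_j(t,x) &=& \int_0^t\!\!\int e^{-\lambda(t-s)}(A_{t,x}-A_{t,z})G_j^{s,t,z}(x-z)\,
\Delta_jf(s,z)\,dz\,ds .
\end{eqnarray*}
By Lemma \ref{ker}, Corollary \ref{fr} and H\"older's inequality, these integrals
converge absolutely at every point, as do those obtained by differentiating
$U_j$ once or twice in $x$. By Remark \ref{spec} and integration in $s$, the
function $U_j(t)$ belongs to $L_p(\Rd)$ and has spectrum in $\Gamma_j$.

\emph{The equation.} Applying $A$ to $U_j$ replaces the kernel $G_j^{s,t,z}$ by
$A_{t,x}G_j^{s,t,z}$. Thus $AU_j-R_j$ is the same integral with the kernel
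$A_{t,z}G_j^{s,t,z}$. Insert (\ref{Geq}) into $U_j$, change the order of
integration, and use $\Phi_j*\Delta_jf=\Delta_jf$. This gives
\[
U_j(t)=\int_0^t\big(\Delta_jf+AU_j-R_j-\lambda U_j\big)(\theta)\,d\theta .
\]
Summing in $j$, we obtain
\begin{equation}
\partial_tQf=(A-\lambda)Qf+f-Rf. \label{Qeq}
\end{equation}

\emph{The estimates.} By Lemma \ref{ker} and Corollary \ref{fr},
\[
|U_j(t,x)|\leq CI_j(t,x),\qquad |R_j(t,x)|\leq C\omega_j2^{j\alpha}I_j(t,x),
\]
where, in view of (\ref{time}),
\[
I_j(t,x)=\int_0^te^{-(\lambda+c2^{j\alpha})(t-s)}M\Delta_jf(s,x)\,ds
\leq\frac{C}{\lambda+2^{j\alpha}}M'M\Delta_jf(t,x).
\]
Apply Lemma \ref{LP}(ii) at each $t$, with $\gamma=\alpha$ and with $\gamma=0$, and
integrate in $t$. Together with (\ref{MM}) this yields
\[
|Qf|_{\alpha,p}+\lambda|Qf|_p\leq C[(\lambda+2^{j\alpha})U_j]_p
\leq C[M'M\Delta_jf]_p\leq C|f|_p .
\]
Next, $|R_j|\leq C\delta_j(\lambda)M'M\Delta_jf$. By the Cauchy--Schwarz inequality
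and (\ref{MM}),
\[
|Rf|_p\leq C\delta(\lambda)[M'M\Delta_jf]_p\leq C\delta(\lambda)|f|_p .
\]
Finally, (\ref{Qeq}) and Proposition \ref{cont} give
$|\partial_tQf|_p\leq C|f|_p$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Existence.} Choose $\lambda_0=\lambda_0(d,\alpha,p,K,\kappa,w,T)\geq1$ so that
the norm of $R$ is at most $1/2$ for $\lambda\geq\lambda_0$. For such $\lambda$,
Lemma \ref{par} shows that
\[
u=Q(I-R)^{-1}f=Q\sum_{k\geq0}R^kf
\]
is a strong solution and satisfies (\ref{est}) with some constant $N_0$.

For any $\lambda\geq0$, multiplication by $e^{(\lambda_0-\lambda)t}$ is a bijection
of $\mathcal H_p^\alpha(E)$, and
\begin{equation}
(\partial_t-A+\lambda)\big(e^{(\lambda_0-\lambda)t}v\big)
=e^{(\lambda_0-\lambda)t}(\partial_t-A+\lambda_0)v. \label{exp}
\end{equation}
If $0\leq\lambda<\lambda_0$, let $v$ be the solution just constructed for the
parameter $\lambda_0$ and the input function $e^{(\lambda-\lambda_0)t}f$. Then
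$u=e^{(\lambda_0-\lambda)t}v$ solves (\ref{eq}) and satisfies (\ref{est}) with
$N=2N_0e^{\lambda_0T}$.

\emph{Uniqueness.} By (\ref{exp}) we may take $\lambda=\lambda_0$. For
$\sigma\in[0,1]$, the coefficient $(1-\sigma)K+\sigma m$ lies between $m$ and $K$,
and satisfies Assumption \textbf{A} with the same $K,\kappa,w$. Let $A^\sigma$ be
its operator, and let
\[
\Lambda_\sigma=\partial_t-A^\sigma+\lambda_0:\ \mathcal H_p^\alpha(E)\to L_p(E).
\]
By the existence part, each $\Lambda_\sigma$ has a right inverse of norm at most
$N_0$. By Proposition \ref{cont}, the operator
$\Lambda_\sigma-\Lambda_{\sigma'}=(\sigma'-\sigma)(A^1-A^0)$ has norm at most
$C_1|\sigma-\sigma'|$.

The operator $\Lambda_0$ is injective. Indeed, $A^0$ has a constant coefficient
and so commutes with $\Delta_j$. If $\Lambda_0u=0$, then
\[
|\Delta_ju(t)|_p\leq C\int_0^t|\Delta_ju(s)|_{\alpha,p}\,ds
\leq C2^{j\alpha}\int_0^t|\Delta_ju(s)|_p\,ds .
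\]
Gronwall's inequality gives $\Delta_ju=0$ for every $j$, that is, $u=0$.

Now suppose that $\Lambda_\sigma$ is injective. Its right inverse is then its
inverse, so
\[
\|u\|_{\alpha,p}\leq N_0|\Lambda_\sigma u|_p
\leq N_0|\Lambda_{\sigma'}u|_p+N_0C_1|\sigma-\sigma'|\,\|u\|_{\alpha,p}.
\]
Hence $\Lambda_{\sigma'}$ is injective whenever $N_0C_1|\sigma-\sigma'|\leq1/2$.
Starting from $\sigma=0$, we reach $\sigma=1$ in finitely many steps. Thus
$\partial_t-A+\lambda_0$ is injective, and Theorem \ref{main} is proved.
\ \rule{0.5em}{0.5em}

\begin{thebibliography}{99}

\bibitem{CZ} Chen, Z.-Q. and Zhang, X., Heat kernels for time-dependent
non-symmetric stable-like operators, arXiv:1709.04614, 2017.

\bibitem{CK} Choi, J.-H. and Kim, I., A maximal $L_p$-regularity theory to initial
value problems with time measurable nonlocal operators generated by additive
processes, arXiv:2010.01533, 2020.

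\bibitem{DJK1} Dong, H., Jung, P. and Kim, D., Boundedness of non-local operators
with spatially dependent coefficients and $L_p$-estimates for non-local
equations, \textit{Calc. Var. Partial Differential Equations} 62 (2023);
arXiv:2111.04029.

\bibitem{DJK2} Dong, H., Jung, P. and Kim, D., Boundedness and $L_p$-estimates for
non-local operators with square-Dini continuous coefficients, arXiv:2611.31039,
2026.

\bibitem{DK} Dong, H. and Kim, D., On $L_p$-estimates for a class of non-local
elliptic equations, \textit{J. Funct. Anal.} 262 (2012) 1166--1199.

\bibitem{DL} Dong, H. and Liu, Y., Sobolev estimates for fractional parabolic
equations with space-time non-local operators, \textit{Calc. Var. Partial
Differential Equations} 62 (2023); arXiv:2108.11840.

\bibitem{DR} Dong, H. and Ryu, J., $L_p$-estimates for nonlocal equations with
general L\'evy measures, arXiv:2512.24704.

\bibitem{FS} Fefferman, C. and Stein, E. M., Some maximal inequalities,
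\textit{Amer. J. Math.} 93 (1971) 107--115.

\bibitem{HWW} Hao, Z., Wang, Z. and Wu, M., Schauder's estimates for nonlocal
equations with singular L\'evy measures, arXiv:2002.09887, 2020.

\bibitem{HWZ} Hao, Z., Wu, M. and Zhang, X., Schauder's estimate for nonlocal
kinetic equations and its applications, arXiv:1903.09967, 2019.

\bibitem{MP} Mikulevi\v{c}ius, R. and Pragarauskas, H., On the Cauchy problem for
integro-differential operators in Sobolev classes and the martingale problem,
arXiv:1112.4467, 2011; \textit{J. Differential Equations} 256 (2014) 1581--1626.
Statements and their numbers are quoted from the 2011 preprint.

\bibitem{MPZ} Mikulevi\v{c}ius, R. and Pragarauskas, H., On $L_p$-theory for Zakai
equation with discontinuous observation process, arXiv:1012.5816, 2010.

\bibitem{Ryu} Ryu, J., Sobolev regularity for nondivergence form nonlocal
equations with irregular kernels, arXiv:2611.20875, 2026.

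\bibitem{Sa} Sato, K., \textit{L\'evy Processes and Infinitely Divisible
Distributions}, Cambridge University Press, 1999.

\bibitem{St} Stein, E. M., \textit{Singular Integrals and Differentiability
Properties of Functions}, Princeton University Press, 1970.

\bibitem{Tr} Triebel, H., \textit{Theory of Function Spaces}, Birkh\"auser, 1983.

\bibitem{Zh} Zhang, X., $L^p$-maximal regularity of nonlocal parabolic equation
and applications, arXiv:1109.0816, 2011.

\end{thebibliography}
\end{document}
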